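\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\hf}{\tfrac12}
\newcommand{\thf}{\tfrac32}
\newcommand{\eps}{\varepsilon}
\newcommand{\Abar}{\Pi_{\overline{A}}}
\newcommand{\Alim}{\Pi_{\overline{A}}^{\lim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The unitary dual in corank at most 4]{On the unitary dual of classical groups\\ in corank at most 4}
\author{Claude}
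\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Lo and Wen that the unitary dual conjecture of Hazeltine--Jiang--Liu--Lo--Zhang holds in corank 4 for $p$-adic symplectic and split odd special orthogonal groups. All coranks up to 4 are treated together, and no table of Arthur representations is used. The resulting classification consists of two conditions, which have the same form for every reducibility point. It corrects some entries of the earlier list.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harmonic analysis on a reductive group $G$ over a local field starts from the set $\Pi_u(G)$ of its irreducible unitary representations. For $p$-adic general linear groups this set was determined by Tadi\'c \cite{Tad86}. Now let $F$ be a non-Archimedean local field of characteristic zero, and let $G_n$ be $\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$. Only parts of $\Pi_u(G_n)$ are known. They include the generic part \cite{LMT04}, the unramified part \cite{Bar10,MT11}, and the parts of good parity \cite{AM25} and of purely bad parity \cite{Lo26}.

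Hazeltine, Jiang, Liu, Lo and Zhang have suggested that the whole unitary dual is generated by the Arthur representations. Using unitary induction, irreducible deformation and passage to limits, they build from these a subset $\Alim(G_n)$ of $\Pi_u(G_n)$, whose definition we recall in \S\ref{sec:candidate}.

\begin{conj}[{\cite[Conjecture 1.1]{HJLLZ24}}]\label{conj}
$\Alim(G_n)=\Pi_u(G_n)$.
\end{conj}

The corank of a representation is the number of general linear factors in its supercuspidal support. Tadi\'c \cite{Tad23} classified the unitary representations of corank at most 3. Liu, Lo and Wen \cite{LLW26} treated corank 4 and deduced Conjecture \ref{conj} in that case. They enumerate the good parity representations, decide which are of Arthur type, and examine the regions between reducibility hyperplanes for each value of the reducibility point. In this paper, we obtain the classification and the conjecture without that enumeration, and without assuming the classification in lower corank.

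To state the result, write $\tau^x=\tau|\cdot|^x$. Let $\pi_c$ be of Arthur type and of critical type (see \S\ref{sec:exp}). Let $u_1,\dots,u_r$, with $r\ge0$, be unitary Speh representations attached to self-dual supercuspidal representations. Suppose that
\[
\Pi_x=u_1^{x_1}\times\cdots\times u_r^{x_r}\rtimes\pi_c
\]
has corank at most 4. Let $\beta(u)$ be the least $s\ge0$ for which $u^s\rtimes\pi_c$ is reducible. We say that two factors $u_i^{x_i}$ and $u_j^{x_j}$ \emph{clash} if $u_i^s\times u_j$ is reducible for some $s$ with
\[
|x_i-x_j|<s<x_i+x_j .
\]
Call $x\in\R_{>0}^r$ \emph{generic} if $1,x_1,\dots,x_r$ are linearly independent over $\mathbb{Q}$. Let $\Omega$ be the set of generic $x$ with the following two properties.
\begin{enumerate}
\item[(U1)] For each $i$, either $x_i<\beta(u_i)$, or else $\beta(u_i)=0$, $x_i<1$, and $u_i$ occurs an even number of times among $u_1,\dots,u_r$.
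\item[(U2)] Either there is no clash, or there are exactly two. In the second case they join one factor to two factors $u_i^{x_i},u_j^{x_j}$ with $u_i=u_j$ supercuspidal and $x_i+x_j<1$.
\end{enumerate}

\begin{thm}\label{main}\
\begin{enumerate}
\item An irreducible representation of $G_n$ of corank at most $4$ is unitary if and only if it is isomorphic to $\theta\rtimes\pi$, where $\pi$ is an irreducible subquotient of some $\Pi_x$ with $x\in\overline\Omega$, and $\theta$ is an irreducible unitary representation of a general linear group (possibly of rank $0$) with no real twist of a self-dual representation in its supercuspidal support.
\item The sets $\Alim(G_n)$ and $\Pi_u(G_n)$ contain the same representations of corank at most $4$.
\item Conjecture \ref{conj} holds for $\Sp_8$ and split $\SO_9$.
\end{enumerate}
\end{thm}

Conditions (U1) and (U2) are explicit. The values of $s$ are listed in \eqref{walls}, and those of $\beta$ in Proposition \ref{beta}. The representations $\pi_c$ are parametrized by extended multi-segments \cite{Ato22a}, and we do not tabulate them again. Part (1) replaces the list in \cite[Theorem 11.1]{LLW26} and disagrees with some of its printed entries; see Remark \ref{compare}. We also recover the following application from \cite{LLW26}.

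\begin{cor}\label{isolated}
An isolated unitary representation of $G_n$ of corank at most $4$ is of critical type and of Arthur type.
\end{cor}

The proof has three steps. First, every representation under consideration is irreducibly induced from one of critical type, so its remaining factors can be moved to generic position. Second, we bound each factor separately. We do this by inducing with complementary series of general linear groups until all twists are smaller than $\hf$, where unitarity is decided by a known parity condition. Third, we exclude the clashes forbidden by (U2), using an inequality obtained from the pole of an intertwining operator (Proposition \ref{ineq}).

As in \cite{LLW26}, we rely on Arthur's classification \cite{Art13} and on the theorem of Atobe and M\'inguez \cite{AM25}. The other results that we quote are stated in \S\ref{sec:prelim}, and none comes from \cite{LLW26}. Several of our arguments adapt earlier ideas. Simplifying a parameter by inducing with unitary representations goes back to \cite{Tad86,Bar10,MT11}, and Lo \cite{Lo26} combines it with the same parity condition in the purely bad parity case. The proof of Proposition \ref{singles} follows the deformation arguments of \cite{Bar10,LMT04}. Proposition \ref{ineq} is a numerical version of the obstruction used in \cite{Tad23,AM25}, that a unitarily induced representation is semisimple. Lemma \ref{jump} is an analogue of the jump formula of \cite{LV11}. For pole orders in type $A$, see also \cite{Dro25}.

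The paper is organized as follows. We fix notation in \S\ref{sec:prelim} and prove the inequalities in \S\ref{sec:ineq}. The three steps occupy \S\ref{sec:red}, \S\ref{sec:one} and \S\ref{sec:several}. In \S\ref{sec:concl}, we construct the unitary families and finish the proof.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Exponents}\label{sec:exp}

Let $\sigma$ be the classical part of the supercuspidal support. Let $\rho$ be a self-dual supercuspidal representation of a general linear group. Write $[x]=\rho^x$, and call $\{[x]:x\in\R\}$ the \emph{line} of $\rho$. A representation is \emph{weakly real} if the general linear part of its support lies on such lines. Let $\alpha\in\hf\Z_{\ge0}$ be the point where $[\alpha]\rtimes\sigma$ reduces, and put $L=\alpha+\Z$. We usually work on one line and omit $\rho$ from the notation.

An \emph{exponent} of an irreducible $\pi$ is a word $(y_1,\dots,y_m)$ such that
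\[
\pi\hookrightarrow[y_1]\times\cdots\times[y_m]\rtimes\pi',
\]
where the support of $\pi'$ does not meet the line. The exponents of a representation of finite length are those of its subquotients. We use the same terms for general linear groups. The following rules are standard; for the first, see \cite{Tad95}.
\begin{enumerate}
\item[(E1)] The exponents of $\tau\rtimes\pi$ are the shuffles of $(y_1,\dots,y_j)$, $(-y_m,\dots,-y_{j+1})$ and an exponent of $\pi$, where $(y_1,\dots,y_m)$ is an exponent of $\tau$ and $0\le j\le m$. The subquotients of $\tau\rtimes\pi$ and $\tau^\vee\rtimes\pi$ are the same.
\item[(E2)] In an exponent of an irreducible $\pi$, neighboring letters may be exchanged unless they differ by $1$. The last letter may change sign unless it is $\pm\alpha$.
\end{enumerate}

We call the numbers $|y_i|$ the \emph{boxes} of $\pi$. A weakly real $\pi$ is of \emph{good parity} if on each line its boxes lie in $L$. It is of \emph{critical type} if on each line the set of boxes is empty, or consists of consecutive elements of $L$ and contains $\alpha$.

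Let $n(x)$ be the multiplicity of $x$ in $(y_1,\dots,y_m,-y_1,\dots,-y_m)$, so that a box $0$ contributes $2$ to $n(0)$. For $a\in L$ with $a\ge0$, put
\[
D(a)=\kappa(a)+n(a)-n(a+1),\qquad
\kappa(a)=\begin{cases}1&\text{if }a<\alpha,\\0&\text{if }a\ge\alpha.\end{cases}
\]
Let $\eps_x=\eps_x(\pi)$ be the largest $k$ such that some exponent begins with $k$ letters $x$.

\subsection{Ribbons and squares}

Let $d-c\in\Z_{\ge0}$, and give each \emph{edge} $(x-1,x)$ of $\{c,c+1,\dots,d\}$ a type, $\Delta$ or $Z$. This determines a subquotient of $[c]\times\cdots\times[d]$, called a \emph{ribbon}. Its exponents are the orderings of $c,\dots,d$ in which $x$ precedes $x-1$ at each $\Delta$-edge and follows it at each $Z$-edge \cite{Zel80}. It has \emph{bottom} $c$, \emph{top} $d$, \emph{center} $(c+d)/2$ and \emph{size} $d-c+1$. Its contragredient has the opposite letters and the same edge types.

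A ribbon whose edges all have type $T$ is a \emph{segment}, written $T[c,d]$ with $c\le d$. Thus $\Delta[c,d]$ is essentially square-integrable. We write $T_m$ for the segment of size $m$ and center $0$. Ribbons of size $1$ and $2$ are \emph{singles} and \emph{dominoes}. A \emph{hook} is a ribbon with edges $\Delta Z$ or $Z\Delta$, and a \emph{zigzag} is one with edges $\Delta Z\Delta$ or $Z\Delta Z$. The middle letter of a hook comes first or last in each of its exponents.

The \emph{square} $\Sq^x=u_\rho(2,2)^x$ has the exponents $(x,x\pm1,x\mp1,x)$. It has center $x$, top $x+1$ and size $4$. A \emph{block} is a ribbon or a square. In size at most $4$, the essentially Speh representations are the segments and the squares.

We use the following facts on general linear groups \cite{Zel80,LM16}. The product $[y]\times T[c,d]$ reduces only for $y=c-1$ and $y=d+1$. If $\tau$ is irreducible with letters among $c,\dots,d$, then $T[c,d]\times\tau$ is irreducible. A product of two blocks of total size at most $4$ reduces in exactly the following cases.
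\begin{enumerate}
\item[(P1)] They are ribbons, and the bottom of one is $1$ more than the top of the other. The product is a sum of two ribbons.
\item[(P2)] The product is $T[x-1,x]\times T[x,x+1]=\Sq^x+T[x-1,x+1]\times[x]$.
\item[(P3)] They are $[x]$ and a hook with center $x$. The product is the sum of $\Sq^x$ and a product of two dominoes.
\end{enumerate}
The sums are in the Grothendieck group and can be checked on exponents. In particular, the numbers $s>0$ for which $u^s\times v$ reduces are
\begin{equation}\label{walls}
\tfrac{m+1}2\ \text{ for }(T_m,\rho),\qquad 1,\,2\ \text{ for }(T_2,T_2),\qquad 2\ \text{ for }(\Delta_2,Z_2).
\end{equation}

\subsection{Irreducibility criteria}

For a block $P$, let $P_+$ be obtained by keeping its Langlands segments of positive center, and put $P_-=(P^\vee)_+$. The Langlands segments of a ribbon are the pieces left when its $Z$-edges are cut.

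\begin{thm}\label{irr}\
\begin{enumerate}
\item \textup{(\cite[Theorem 9.3]{Jan97})} Let $X_1,X_2$ be disjoint sets of supercuspidal representations of general linear groups, stable under contragredients, with no $\rho'\in X_1$ such that $\rho'|\cdot|\in X_2$. The irreducible $\pi$ supported on $X_1\cup X_2$ and $\sigma$ correspond bijectively to pairs $(\pi_1,\pi_2)$, with $\pi_i$ irreducible and supported on $X_i$ and $\sigma$. Here $\pi\hookrightarrow\tau\rtimes\pi_1$ for some $\tau$ supported on $X_2$, and symmetrically. For irreducible $\tau_i$ supported on $X_i$, the representation $\tau_1\times\tau_2\rtimes\pi$ is irreducible if and only if both $\tau_i\rtimes\pi_i$ are.
\item \textup{(\cite{LT20}; see also \cite[(2.23)]{Tad23})} For a block $P$, the representation $P\rtimes\sigma$ is irreducible if and only if $P$ has no letter $\pm\alpha$ and $P_+\times P_-$ is irreducible.
\item \textup{(\cite[Theorem 1.2]{BS25})} Let $v_1,\dots,v_r$ be essentially Speh, and let $\pi$ be of Arthur type. Then $v_1\times\cdots\times v_r\rtimes\pi$ is irreducible if and only if all $v_i\rtimes\pi$, and all $v_i\times v_j$ and $v_i\times v_j^\vee$ with $i\ne j$, are irreducible.
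\item \textup{(\cite[\S3]{AM23})} If $\pi$ is irreducible and $x\ne0$, then the socle of $[x]\rtimes\pi$ is irreducible and occurs in it with multiplicity one.
\end{enumerate}
\end{thm}

The cosocle of $[x]\rtimes\pi$ is the socle of $[-x]\rtimes\pi$. So (4) shows that $[x]\rtimes\pi$ is irreducible whenever it is isomorphic to $[-x]\rtimes\pi$.

\subsection{Unitarity and Arthur representations}

We use the standard methods of \cite[\S2]{MT11}. Parabolic induction preserves unitarity. If $\tau\otimes\pi$ is Hermitian and $\tau\rtimes\pi$ is irreducible and unitary, then $\pi$ is unitary; this is \emph{unitary reduction}. A connected family of irreducible Hermitian induced representations is unitary everywhere if it is unitary at one point, and then all subquotients on its closure are unitary. By the Langlands classification, irreducible weakly real representations are Hermitian.

Every irreducible unitary representation of $G_n$ has the form $\theta\rtimes\pi$, with $\theta$ as in Theorem \ref{main} and $\pi$ unitary and weakly real \cite[Theorem 4.2]{Tad09}. By \cite{Tad86}, $\theta$ is a product of essentially Speh representations, and $u^t\times u^{-t}$ is unitary when $u$ is a unitary Speh representation and $|t|<\hf$.

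\begin{thm}\label{arthur}\
\begin{enumerate}
\item \textup{(\cite[Theorem 3.1]{AM25})} If $\pi$ is irreducible and unitary, then the representation defined by the good parity part of its Langlands data is of Arthur type.
\item \textup{(\cite[Theorem 4.1]{AM25}, \cite[Theorem 1.3]{HJLLZ25})} Let $\pi$ be of Arthur type and good parity, let $v_1,\dots,v_r$ be self-dual unitary Speh representations, and let $0<t_i<\hf$. Then $v_1^{t_1}\times\cdots\times v_r^{t_r}\rtimes\pi$ is irreducible. It is unitary if and only if each $v$ with $v\rtimes\pi$ reducible occurs an even number of times among the $v_i$.
\item \textup{(M\oe glin; see \cite[Proposition 8.3]{Xu17})} If $\pi$ lies in the Arthur packet $\Pi_\psi$ and $x\neq0$, then $\eps_x(\pi)$ is at most the number of summands $\rho\otimes S_p\otimes S_q$ of $\psi$ with $p-q=2x$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{twoletters}
Let $\pi$ be irreducible and unitary, with all its boxes on the line in $L$. If $a\ge1$ and some exponent begins with two letters from $\{a,-a\}$, then $D(a)\ge2$.
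\end{lemma}

\begin{proof}
By Theorems \ref{irr}(1) and \ref{arthur}(1), we may assume that $\pi\in\Pi_\psi$. Then $\pi$ and $\psi$ have the same infinitesimal parameter \cite{Moe09}, in which $[a]$ has multiplicity $n(a)+\max(\alpha-a,0)$. Subtracting the multiplicity of $[a+1]$, we see that $D(a)$ counts the summands $\rho\otimes S_p\otimes S_q$ with $|p-q|\le2a\le p+q-2$. Hence $D(a)\ge\eps_a+\eps_{-a}$, which is at least $2$ by (E2).
\end{proof}

\subsection{The candidate set}\label{sec:candidate}

Consider families $I_z=v_1^{z_1}\times\cdots\times v_r^{z_r}\rtimes\pi_A$, where $z\in\R^r$, the $v_i$ are unitary Speh representations, and $\pi_A$ is of Arthur type and good parity. Let $C$ be a connected component of the set where $I_z$ is irreducible and Hermitian. Following \cite{HJLLZ24}, let $\Abar$ be the smallest class which contains the Arthur representations and has the following property. If $I_y\cong\tau\rtimes\pi'$ for some $y\in C$, with $\tau$ unitary and $\pi'\in\Abar$, then $I_z\in\Abar$ for all $z\in C$.

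The set $\Alim$ consists of the irreducible subquotients of $I_z$ for $z\in\overline C$, where $C$ contains a point $y$ with $I_y\in\Abar$. All its members are unitary.

\section{Inequalities from intertwining operators}\label{sec:ineq}

In this section, we derive necessary conditions for unitarity. They hold in every corank.

We use the following properties of standard intertwining operators \cite[\S IV]{Wal03}. Such an operator never vanishes. It is regular wherever the supercuspidal support of the inducing datum of its target occurs in only one layer of the geometric lemma for its source. For irreducible $U$ and $\pi$, let $J(s)$ be the operator from $U^s\rtimes\pi$ to the representation induced from the opposite parabolic subgroup, and let $\overline J(s)$ be the reverse operator. Then $\overline J(s)J(s)$ is a scalar $j(s)$, the product of the rank one scalars attached to the supercuspidal support.

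Write $\delta_y$ for the characteristic function of $\{y\}$. At a real point $x$, the rank one scalar has order $(\delta_1+\delta_{-1}-2\delta_0)(x)$ for $[x]\times[0]$, and order $(\delta_\alpha+\delta_{-\alpha}-2\delta_0)(x)$ for $[x]\rtimes\sigma$ \cite{Sil80}. Factors involving two different lines have order $0$.

\begin{lemma}\label{orders}
The order of $j(s)$ at $s=0$ is as follows.
\begin{enumerate}
\item For $U=[x]$ with $x\in L$, it is $D(x-1)-D(x)$ if $x\ge1$, and $1-D(\hf)$ if $x=\hf$.
\item For $U=T[-a,a]$ with $a\in L$ and $a\ge0$, it is $-2D(a)$.
\item For $U=T[-b,a]\times T[-a,b]$ with $a+b\in\Z_{\ge0}$ and $0<|a-b|<1$, it is
\[2\big(n(a+1)+n(b+1)-n(a)-n(b)-1\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
By telescoping, a segment $T[c,d]$ of $U$ and the boxes of $\pi$ together contribute $n(d+1)+n(c-1)-n(d)-n(c)$. The remaining factors are those of $U\rtimes\sigma$. They come from the letters $y$ of $U$ and from the sums $y+y'$ of two of its letters. In (1) they contribute $\delta_\alpha(x)$. In (2), the sums and the terms $-2\delta_0(y)$ add up to $-2$, and the terms $\delta_{\pm\alpha}(y)$ add $2$ when $a\ge\alpha$. In (3), only the sums of one letter from each segment contribute, and they give $-2$.
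\end{proof}

\begin{prop}\label{ineq}
Let $\pi$ be irreducible and unitary, let $(y_1,\dots,y_k)$ with $k\ge0$ be the beginning of one of its exponents, and let $\eta=\pm1$.
\begin{enumerate}
\item Let $a\in L$ with $a\ge0$. If no $y_i$ is $\pm(a+1)$, and $h$ of the $y_i$ equal $\eta a$, then $h\le D(a)$.
\item Let $a+b\in\Z_{\ge0}$ and $0<|a-b|<1$. If no $y_i$ is $\pm(a+1)$ or $\pm(b+1)$, and $h$ of the $y_i$ lie in $\{\eta a,\eta b\}$, then
\[
h+n(a+1)+n(b+1)-n(a)-n(b)\le1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $T=Z$ if $\eta=1$ and $T=\Delta$ if $\eta=-1$. Let $U$ be as in Lemma \ref{orders}(2) or (3), respectively. It is unitary and self-dual. For imaginary $s$, the operator $\overline J(s)$ is the adjoint of $J(s)$. Therefore
\[
\|J(s)f\|^2=j(s)\,\|f\|^2
\]
for every $f$ in the compact picture. By Lemma \ref{orders}, it suffices to find an $f$ for which $J(s)f$ has a pole of order at least $h$ at $s=0$.

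Embed $\pi$ in $\tau\rtimes\pi'$, where $\tau=[y_1]\times\cdots\times[y_k]$. Then $J(s)$ is a restriction of the composite
\[
U^s\times\tau\rtimes\pi'\xrightarrow{\ J'(s)\ }\tau\times U^{-s}\rtimes\pi'\xrightarrow{\ J''(s)\ }U^{-s}\times\tau\rtimes\pi',
\]
where we realize the three terms by parabolic subgroups with a common Levi subgroup. Let $Q$ be the parabolic subgroup defining $U^s\rtimes\pi$, and let $\overline N$ be the unipotent radical of its opposite. Then $J'(s)$ is an integral over a subgroup of $\overline N$. Take a small compact open subgroup $\overline N_0$ of $\overline N$. Let $f$ be supported on $Q\overline N_0$, with a constant value $\xi\otimes v\ne0$ on $\overline N_0$, where $v\in\pi\subset\tau\rtimes\pi'$ satisfies $v(1)\ne0$. Then $(J'(s)f)(1)$ is a nonzero multiple of $\xi\otimes v(1)$, independent of $s$.

The operator $J''(s)$ is a product of operators induced from
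\[
[y_i]\times S^{-s}\longrightarrow S^{-s}\times[y_i],
\]
with $S$ a segment of $U$. By hypothesis $[y_i]\times S$ is irreducible. So each of these operators is $s^{-e}$ times one that is regular and invertible at $0$, with $e\ge0$. If $y_i$ is the last letter of the exponent of $S$, then $e\ge1$. This is the rank one case when $S$ is a single. Otherwise the reverse operator is regular, while the composite of the two has a simple pole.

The last letters are $\eta a$ in (1), and $\eta a,\eta b$ in (2). Thus $J''(s)$ is $s^{-h'}$ times an operator regular and invertible at $0$, with $h'\ge h$. As $J'(s)f$ does not vanish at $0$, the proposition follows.
\end{proof}

Part (2) will mostly be used in the following form.

\begin{lemma}\label{collision}
Let $w>\hf$ with $w\notin\hf\Z$. Let $\Pi=P_1\times\cdots\times P_r\rtimes\pi_0$, where the $P_i$ are ribbons and $\pi_0$ is of good parity. Suppose that each $P_i$ on the line either has no letter in $\pm w+\Z$, or has all its letters in $w+\Z$ and greater than $1-w$. If two of them contain $w$, and all edges $(w-1,w)$ that occur have the same type, then $\Pi$ has a non-unitary subquotient.
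\end{lemma}

\begin{proof}
Put $a=w-1$, and choose $b\in(a,a+1)$ with $a+b\in\Z$. Then $a+b\ge0$. Since $-b<1-w$, we have $n(b)=n(b+1)=0$. If no edge $(a,w)$ has type $\Delta$, some exponent of $\Pi$ has $n(a)$ letters $a$ before the first letter $\pm w$. Otherwise, after dualizing all the $P_i$, the same holds for $-a$. Since $n(a+1)\ge2$, a subquotient with this exponent violates Proposition \ref{ineq}(2).
\end{proof}

The same operators give an irreducibility criterion.

\begin{lemma}\label{jump}
Let $\pi$ be irreducible and let $x\in L$. Suppose that $x\ge1$ and $\eps_x+\eps_{-x}\le D(x)-D(x-1)$, or that $x=\hf$ and $\eps_x+\eps_{-x}<D(\hf)$. Then $[x]\rtimes\pi$ is irreducible.
\end{lemma}

\begin{proof}
Let $y=\pm x$ and $k=\eps_y$. Embed $\pi$ in $[y]\times\cdots\times[y]\rtimes\pi'$, with $k$ factors $[y]$ and $\eps_y(\pi')=0$. The operator $[s]\rtimes\pi\to[-s]\rtimes\pi$ moves $[s]$ past the factors $[y]$, reflects it across $\pi'$, and moves $[-s]$ back. At $s=-y$ the first two steps are regular, and the third has a pole of order $k$.

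So the operator has poles of order at most $\eps_{-x}$ and $\eps_x$ at $s=x$ and $s=-x$. Multiply by these powers of $s\mp x$. By Lemma \ref{orders}(1) and the hypothesis, the two regular operators obtained compose to a nonzero scalar. Hence $[x]\rtimes\pi\cong[-x]\rtimes\pi$, and Theorem \ref{irr}(4) applies.
\end{proof}

\section{Reduction to generic configurations}\label{sec:red}

In this section, we separate a representation into a part of critical type and a product of blocks, and then move the blocks.

\begin{lemma}\label{oversigma}
Let $P_1,\dots,P_r$ be blocks on one line, of total size at most $4$ and without letters $\pm\alpha$. Suppose that $P_i\times P_j$ and $P_i\times P_j^\vee$ are irreducible for $i\ne j$, and that no $P_i$ is a zigzag with center $\pm\hf$. Then $P_1\times\cdots\times P_r\rtimes\sigma$ is irreducible.
\end{lemma}

\begin{proof}
For one block $P$ we apply Theorem \ref{irr}(2). We may assume that its letters lie in $\hf\Z$ and that $P_+$ and $P_-$ are nonempty. If $P$ is a square, then $P_+=P_-$. If $P$ is a ribbon and $P_+,P_-$ have the same bottom, then none of (P1)--(P3) applies. Otherwise, up to duality, $P_+$ has bottom $b\ge1$, and the first Langlands segment of $P_-$ begins with the letters $1-b,\dots,b$. The size bound gives $b\le\thf$. The only reducible products that arise are $\Delta[1,2]\times\Delta[0,1]$, and $[1]$ times a hook with center $1$. Both come from the excluded zigzags.

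By Theorem \ref{irr}(3), it remains to treat $[x]\times H\rtimes\sigma$ with $H$ a hook. The hypotheses show that this is isomorphic to $[-x]\times H\rtimes\sigma$. So Theorem \ref{irr}(4) applies if $x\ne0$. If $x=0$, then Theorem \ref{irr}(1) applies unless $H$ has center $\pm1$. In that case the boxes are $0,0,1,2$, and by (E2) every subquotient has an exponent beginning with $\pm2$. But the part of the Jacquet module beginning with $\pm2$ is a single term $[\pm2]\otimes([0]\times T[0,1]\rtimes\sigma)$, which is irreducible by the cases already treated.
\end{proof}

\begin{prop}\label{decomp}
Every irreducible weakly real $\pi$ of corank at most $4$ is isomorphic to $P_1\times\cdots\times P_r\rtimes\pi_c$, where the $P_i$ are blocks and $\pi_c$ is of critical type.
\end{prop}

\begin{proof}
On each line take the maximal set of consecutive boxes that contains $\alpha$, if there is one. Let $\pi_c$ be the component of $\pi$ on these boxes, given by Theorem \ref{irr}(1). Then $\pi$ is a subquotient of $\tau\rtimes\pi_c$, where $\tau$ is a product of singles. Among all products of blocks $\tau$ with this property, choose one with the fewest exponents, counted with multiplicity. Dualizing a factor does not change this number. So by (P1)--(P3), all $P_i\times P_j$ and $P_i\times P_j^\vee$ with $i\ne j$ are irreducible.

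Let $P$ and $R$ be the ribbons on $-1,0,1,2$ with edges $\Delta Z\Delta$ and $Z\Delta\Delta$. Then
\begin{gather*}
\Delta[-1,0]\times\Delta[1,2]=P+\Delta[-1,2],\qquad [-1]\times\Delta[0,2]=R+\Delta[-1,2],\\
\Delta[0,1]\times\Delta[1,2]=\Sq^1+[1]\times\Delta[0,2].
\end{gather*}
Hence $P\rtimes\pi_c=\Sq^1\rtimes\pi_c+R\rtimes\pi_c$. The same holds with $\Delta$ and $Z$ exchanged. By minimality, no factor of $\tau$ is a zigzag with center $\pm\hf$. Now $\tau\rtimes\pi_c$ is irreducible by Lemma \ref{oversigma} and Theorem \ref{irr}(1).
\end{proof}

\begin{defn}
A \emph{configuration} is a representation $P_1\times\cdots\times P_r\rtimes\pi_c$ of corank at most $4$, where the $P_i$ are blocks and the \emph{core} $\pi_c$ is of critical type and of Arthur type. It is \emph{generic} if the tuple of centers is generic.
\end{defn}

Suppose that $\pi$ in Proposition \ref{decomp} is unitary. We may take the centers to be nonnegative. A small change of the centers preserves irreducibility, hence unitarity. At a generic point the good parity part is $\pi_c$, so $\pi_c$ is of Arthur type by Theorem \ref{arthur}(1). Thus \emph{$\pi$ is a limit of unitary generic configurations}.

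We vary a configuration by moving its centers. The \emph{walls} are the hyperplanes on which some $P_i\times P_j$, $P_i\times P_j^\vee$ or $P_i\rtimes\pi_c$ reduces. They cut $\R^r$ into convex \emph{chambers}. A block which is not essentially Speh is either alone on its line, or is a hook accompanied by one single, with $\pi_c=\sigma$. So by Theorem \ref{irr} and Lemma \ref{oversigma}, the configuration is irreducible off the walls. If it is unitary at one point of a chamber, all its subquotients are unitary on the closure of that chamber.

Let $\gamma=\alpha$ if the core has no box on the line. Otherwise let $\gamma$ be one less than its smallest box. A block with nonnegative center is \emph{free} if its top is less than $\gamma$. By Theorem \ref{irr}(1) and Lemma \ref{oversigma}, apart from zigzags with center $\pm\hf$,
\begin{equation}\label{nowall}
P\rtimes\pi_c\text{ is irreducible if $P$ is free or its letters are not in $L$.}
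\end{equation}

\section{One-parameter bounds}\label{sec:one}

In this section, we bound each block of a unitary generic configuration. From now on, $n$, $D$ and $\eps$ refer to the core unless another representation is specified.

\subsection{Filling}

Call a segment \emph{small} if its center has absolute value less than $\hf$.

\begin{lemma}\label{peel}
Let $P$ be a ribbon with positive center and top $z\notin\hf\Z$, and suppose that it is not a small segment. Let $T$ be the type of its top edge, or either type if $P$ is a single. Let $P'$ be obtained by deleting $z$, and let $c\in z+\Z$ satisfy $0<c+z<1$. If all subquotients of $P\rtimes\Pi$ are unitary, then so are all subquotients of
\[
T[c,z]\times T[c,z-1]\times P'\rtimes\Pi .
\]
\end{lemma}

\begin{proof}
The segment $S=T[c,z-1]$ is small, so $S\times S^\vee$ is unitary. Hence all subquotients of $S\times S\times P\rtimes\Pi$ are unitary. It suffices to show that $T[c,z]\times P'$ is a subquotient of $S\times P$. By the Zelevinsky involution we may take $T=\Delta$.

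The letters of $P'$ are among $c,\dots,z-1$, so $Y=S\times P'$ and $\Delta[c,z]\times P'$ are irreducible. Both $S\times P$ and $\Delta[c,z]\times P'$ are contained in $[z]\times Y$ in the Grothendieck group. The Jacquet modules of both contain $[z]\otimes Y$, which occurs only once in that of $[z]\times Y$. This proves the claim.
\end{proof}

Apply the lemma repeatedly, on all lines, dualizing whenever a center is negative. A unitary generic configuration of ribbons becomes a product of small segments induced with $\pi_c$. We call the result a \emph{filling}. It is unitary, so it satisfies the parity condition of Theorem \ref{arthur}(2).

Let $a\in L$ with $a>0$. We count the factors of size $2a+1$ in a filling. Deleting $z$ creates segments of sizes $\lfloor2z\rfloor$ and $\lfloor2z\rfloor+1$. So it creates exactly one such factor if $a<z<a+1$, and none otherwise. Any other such factor is a small segment at which the process stops, and its top also lies in $(a,a+1)$.

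A single can be deleted with either type. Changing this type changes the numbers of factors $\Delta_{2a+1}$ and $Z_{2a+1}$ by one each. Both fillings satisfy the parity condition, so we obtain:
\begin{equation}\label{both}
\parbox{0.82\textwidth}{if a single in $(a,a+1)$ occurs at some stage, then $\Delta_{2a+1}\rtimes\pi_c$ and $Z_{2a+1}\rtimes\pi_c$ are both irreducible.}
\end{equation}

\subsection{Conditions on the core}

Let $a\in L$ with $a>0$. We call $a$ \emph{$Z$-slack} if every beginning of an exponent of $\pi_c$ that avoids $\pm(a+1)$ contains fewer than $D(a)$ letters $a$. We define \emph{$\Delta$-slack} in the same way with the letter $-a$. Either property implies $D(a)\ge1$.

\begin{lemma}\label{slack}
Suppose that the core has at most three boxes.
\begin{enumerate}
\item If $T_{2a+1}\rtimes\pi_c$ is irreducible, then $a$ is $T$-slack.
\item If $D(a)\ge1$ and $n(a)=0$, then $a+1\le\gamma$.
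\item If $n(a)=1$, then $a$ is not slack for both types.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The family $T_{2a+1}^t\rtimes\pi_c$ is irreducible for $0\le t<1$, by Theorem \ref{irr}(1) and (2). So all subquotients of $T[1-a,a+1]\rtimes\pi_c$ are unitary. They have the same $D(a)$ as $\pi_c$. The new segment supplies one more letter $a$ (for $T=Z$) or $-a$ (for $T=\Delta$) ahead of the first $\pm(a+1)$. Apply Proposition \ref{ineq}(1).

(2) Here $a<\alpha$ and $n(a+1)=0$, so all boxes of the core exceed $a+1$.

(3) Assume $D(a)\ge1$. If $n(a+1)=0$, then $a\ge\alpha$ and $D(a)=1$, and the letter $\pm a$ proves the claim. Otherwise $a<\alpha$ and $n(a+1)=D(a)=1$. We need an exponent in which $\pm a$ precedes the letter $y=\pm(a+1)$. Given one in which it does not, write $\pi_c\hookrightarrow\cdots\times[y]\rtimes\pi'$, where $\pi'$ is irreducible and has the box $a$. Since $a<\alpha$ and $a+1$ is not a box of $\pi'$, Proposition \ref{decomp} gives $\pi'\cong P\rtimes\pi''\cong P^\vee\rtimes\pi''$ for a single or domino $P$ with top $a$. As $n(a)=1$, one of $P$ and $P^\vee$ has no letter $y\pm1$. Its letters can be moved ahead of $y$.
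\end{proof}

Three kinds of cores allow a block to pass an additional point of $L$. Each comes with a representation $u$ and a number $s_0$.
\begin{enumerate}
\item[(X1)] $n(\hf)\ge2$ and $\eps_{1/2}+\eps_{-1/2}<D(\hf)$. Here $u=\rho$ and $s_0=\hf$.
\item[(X2)] $\alpha=1$, and the only exponent of $\pi_c$ is $(1,0,-1)$, or is $(-1,0,1)$. Here $u=\rho$ and $s_0=1$.
\item[(X3)] $\alpha=1$, and the only exponent of $\pi_c$ is $(0,1)$, or is $(0,-1)$. Here $u=\Delta_2$ or $u=Z_2$, respectively, and $s_0=\hf$.
\end{enumerate}

\begin{lemma}\label{exc}
In these cases $u^{s_0}\rtimes\pi_c$ is irreducible.
\end{lemma}

\begin{proof}
Lemma \ref{jump} covers (X1) and (X2). In (X3), we may assume that there is only one line and, by the Aubert involution, that $u=\Delta_2$. Then $\pi_c$ is tempered by Casselman's criterion, and $\Delta[0,1]\rtimes\pi_c$ is a standard module. Any subquotient other than the Langlands quotient has a Langlands exponent of smaller norm. Since its letters are integers, it is tempered. Its $L$-parameter then contains $\rho\otimes S_3$ twice, so it has an exponent beginning with $(1,0,-1)$. But an exponent of $\Delta[0,1]\rtimes\pi_c$ that contains $-1$ is a shuffle of $(0,-1)$ and $(0,1)$, and so begins with $0$.
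\end{proof}

\subsection{The bound}

In cases (X1)--(X3), we call $u^x$ \emph{exceptional} if $0<x<s_0+1$. For any unitary Speh representation $u$, we call $u^x$ \emph{low} if $0<x<\hf$, or if $0<x<1$ and the letters of $u$ lie in $L$.

\begin{prop}\label{bound}
In a unitary generic configuration, every block is free, low or exceptional, and a zigzag has center greater than $\hf$. Each essentially Speh block $u^x$ satisfies either $x<\beta(u)$, or $\beta(u)=0$ and $x<1$.
\end{prop}

\begin{proof}
The last sentence follows from the first, by \eqref{nowall} and Lemma \ref{exc}. In case (X2) we also use that the single, being the only block, can be moved into $(0,\hf)$. This gives $\beta(\rho)\ne0$ by Theorem \ref{arthur}(2).

Consider a zigzag with center $y\in(0,\hf)$, and put $a=\hf+y$ and $b=\hf-y$. One of its exponents has the letters $a$ and $-b$ at its two ends. So the configuration has an exponent beginning with $\pm(a,b)$, contrary to Proposition \ref{ineq}(2).

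Now let $P$ be a block that is not low. Its top $z$ lies in $(a,a+1)$ for some $a\in L$ with $a>0$.

\smallskip
\emph{Case A: $P$ is a square.} Then $\pi_c=\sigma$ and $a>1$. If $P$ is not free, then $a\ge\alpha$. Move it to $\Sq^a$. The representation $\Sq^a\rtimes\sigma$ has $D(a)=1$ and an exponent beginning with $(a,-a)$, contrary to Lemma \ref{twoletters}.

\smallskip
\emph{Case B: $P$ is a single.} By \eqref{both}, $a$ is slack for both types. By Lemma \ref{slack}, either $P$ is free or $n(a)\ge2$. Assume the latter.

Let $a\ge1$. Since $D(a-1)\ge0$, the core has boxes $a-1,a,a$, and $P$ is the only block. Moving $z$ to $a$ gives $D(a-1)\ge1$, by Proposition \ref{ineq}(1). This forces $a=\alpha=1$ and $D(0)=1$, and the same proposition shows that no exponent of $\pi_c$ begins with $0$. Moving $z$ to $2$ shows that none begins with two letters $\pm1$, by Lemma \ref{twoletters}. By slackness, the two letters $\pm1$ have opposite signs. So every exponent is $\pm(1,0,-1)$, and $\pi_c\hookrightarrow T_3\rtimes\sigma$ for some $T$. All exponents of $T_3\rtimes\sigma$ begin with the same letter, so (X2) holds.

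Let $a=\hf$. An irreducible representation with $n(\hf)=2$ is a subquotient of some $T_2\rtimes\Pi$, where $\Pi$ has no box $\hf$. Therefore one of its $\eps_{\pm1/2}$ vanishes. If the core has $n(\hf)=2$, slackness now gives (X1).

Suppose that $n(\hf)=3$ and that (X1) fails. Then $D(\hf)=3$, and $\eps_y=2$ for some $y=\pm\hf$. Write $\pi_c\hookrightarrow[y]\rtimes\pi'$ with $\pi'$ irreducible. Then $\eps_y(\pi')=1$, so $\eps_{-y}(\pi')=0$, and $\pi_c\cong[\hf]\rtimes\pi'$ by Lemma \ref{jump}. The unitary representation $[z]\times[\hf]\rtimes\pi'$ thus deforms irreducibly to $[z]\times[z]\rtimes\pi'$. This contradicts Lemma \ref{collision}.

\smallskip
\emph{Case C: $P$ is a ribbon of size at least $2$.} Let $T$ be the type of its top edge. We claim that $T_{2a+1}\rtimes\pi_c$ is irreducible. Suppose not. Deleting $z$ creates one factor $T_{2a+1}$, so the filling has a second one. By \eqref{both}, it does not come from a single.

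If it comes from $P$, it is due to the bottom of $P$. Then $P$ has size $2a+2$, center less than $\hf$, and bottom edge of type $T$. So $P$ is a small segment or a zigzag, and both have been excluded. If it comes from another block, then that block and $P$ are dominoes of type $T$ with tops in $(a,a+1)$. Move their centers to the mean. By Lemma \ref{collision} the mean is less than $\hf$. As $z>1$, this forces $a=\hf$, and $P$ is low. The claim follows.

Thus $a$ is $T$-slack, and $P$ is free if $n(a)=0$. Assume $n(a)>0$. Then either $P$ is a domino and the core has at most two boxes, or $P$ has size $3$ and the core has one box.

If $a=\hf$, then $P$ is a hook, and its filling contains each of $\Delta_2$ and $Z_2$ once. So $\hf$ is slack for both types, contrary to Lemma \ref{slack}(3).

If $a\ge\thf$, consider the letter $z-1$. For a domino, it is left as a single, so $a-1$ is slack for both types. For size $3$, it accounts for the only factor of size $2a-1$, so $a-1$ is slack for one type. In either case $D(a-1)\ge1$, whence $n(a-1)\ge n(a)$. So the core has boxes $a-1,a$, and $P$ is a domino. This again contradicts Lemma \ref{slack}(3).

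Finally let $a=1$, so that $P$ is a domino or a hook. We have $n(1)=1$ since $D(0)\ge0$, and then $D(1)=1$. Move the top of $P$ to $2$. If the line has another block, it is a low single, and we move it to $0$ at the same time. By \eqref{walls}, we stay in the closure of the chamber. The value of $D(1)$ is still $1$, and $P$ now supplies a first letter $\pm1$. By Lemma \ref{twoletters}, no exponent of $\pi_c$ begins with $\pm1$.

This excludes a core whose only box is $1$. It also excludes the boxes $1,2$, since then $\alpha=2$ and (E2) brings $\pm1$ to the front. So the boxes are $0,1$, and every exponent is $(0,\pm1)$. By $T$-slackness only one sign occurs, so $\alpha=1$ by (E2). This is case (X3).
\end{proof}

\section{Families with several parameters}\label{sec:several}

In this section, we fix a unitary generic configuration and prove (U1) and (U2) on each line. Blocks on other lines stay where they are. The second alternative of (U2) needs three blocks, so it occurs on at most one line.

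We will often \emph{remove} a block $u^0$, or a pair of blocks $u^t\times u^t$ with $t<\hf$, at a point of the chamber. The configuration that remains is unitary, by unitary reduction. Throughout, $\delta>0$ is small and irrational.

\subsection{Singles}

\begin{prop}\label{singles}
If all blocks on the line are singles, they satisfy \textup{(U2)}.
\end{prop}

\begin{proof}
Let them be $x_1<\cdots<x_r$. By Proposition \ref{bound}, $[x]\rtimes\pi_c$ is irreducible for $0<x\le x_r$. Two singles clash when $|x-x'|<1<x+x'$. We use induction on $r$ and two reductions.

(R1) Suppose that $x_1$ clashes with nothing. Move it to $0$. If $\rho\rtimes\pi_c$ is irreducible, remove it. Otherwise $\gamma\le0$, and we replace $\pi_c$ by a subquotient of $\rho\rtimes\pi_c$, which is again a core. The clashes are unchanged.

(R2) Suppose that two singles with sum less than $1$ clash with the same singles. Move them to their mean $t$ and remove them. At most two singles remain, and by induction they do not clash. A single that clashes with $t$ lies in $(\hf,\thf)$, and two singles in this interval would clash. So (U2) holds.

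Assume that neither reduction applies. If $x_1>\hf$, then $x_1$ clashes with $x_2$. For each integer $m\ge0$, move all singles in $[x_1+m,x_2+m]$ to $x_1+m$. We stay in the closure of the chamber, and Lemma \ref{collision} gives a contradiction.

So $x_1<\hf$. Call a single \emph{medium} if it lies in $(\hf,\thf)$. List the small and the medium singles in order of increasing distance from $\Z$. For $0<t<t'<\hf$, we may move every single whose distance from $\Z$ lies in $[t,t']$ to distance $t$, without crossing $\hf\Z$. This too stays in the closure of the chamber, and it gives two constraints.
\begin{enumerate}
\item[(a)] No two medium singles are neighbors in the list. Otherwise, bring both to distance $t$ and apply Proposition \ref{ineq}(2) with $(a,b)=(t,-t)$ and $k=0$.
\item[(b)] No two singles lie in $(1,2)$. Otherwise, bring both to distance $t$ and apply Proposition \ref{ineq}(2) with $(a,b)=(t,1-t)$. Use an exponent that begins with all the singles at $t$ or $1-t$.
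\end{enumerate}
Since (R1) and (R2) fail, the list begins with a medium single, and no two small singles are neighbors. If it ends with a small single, we can move that single just past $\hf$, contrary to (a). As $r\le4$, the list is therefore $x,y,x'$, with $y$ small and $x,x'$ medium. Here $x$ clashes with both $y$ and $x'$.

Since (R2) fails for $y$ and $x'$, either $x'>1$, or $x'<1-y<x$ and $x'$ clashes with a fourth single, which lies in $(\thf,x'+1)$. In both cases $(1,2)$ contains a single $v\ne x$ with $v<x+1$. By (b), it is the only single there, so $x<1$. But then $x$ can be moved just past $1$ without meeting a wall, contrary to (b).
\end{proof}

\subsection{Other essentially Speh blocks}

\begin{prop}\label{speh}
If all blocks on the line are essentially Speh, they satisfy \textup{(U1)} and \textup{(U2)}.
\end{prop}

\begin{proof}
For (U2), we may assume that there are at least two blocks, not all singles. Then none is exceptional.

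\smallskip
\emph{Two dominoes.} Suppose that they clash, with centers $y<y'$. Move the centers toward each other, keeping their sum fixed. If $y'-y>1$, then $y+y'>2$. Stop at $y'=y+1$ and apply Lemma \ref{collision} with $w=y+\hf$. If $y'-y<1$, move to the mean. For equal types the mean exceeds $\hf$, and we take $w$ to be the common top. For different types it exceeds $1$, and we take the common bottom. Each case is a contradiction.

\smallskip
\emph{A segment $T_m^y$, with $m=2$ or $3$, and a single $x$.} Suppose that $\gamma\le m/2$. If $m=2$, Proposition \ref{bound} bounds one of $x,y$ by $\hf$ and the other by $1$. If $m=3$, it gives $x,y<1$, or else $y<\hf$ and $x<\thf$. There is then no clash. So a clash forces $\gamma\ge(m+1)/2$, and all blocks are free. This holds also when a second single is present.

If there is no second single, the chamber of a clash contains the point $(y,x)=(\hf+\delta,\tfrac m2+\delta)$. Lemma \ref{collision} with $w=x$ rules it out.

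\smallskip
\emph{A domino $T_2^y$ and two singles $x<x'$.} Call a single \emph{inner} if it is less than $|y-\thf|$, \emph{outer} if it exceeds $y+\thf$, and \emph{middle} otherwise. The middle singles are those that clash with the domino.

Suppose first that $x$ and $x'$ clash. If they are of the same kind, move them to their mean, contrary to Lemma \ref{collision}. If one is inner and the other is outer, then $y<\hf$ and $\gamma\ge2$. Move the domino to $0$ and remove it, contrary to Proposition \ref{singles}. The other possibilities are the first three rows of the table below.

Suppose next that they do not clash. If $x$ is outer, there is no clash at all. If $x$ is inner, then $x'$ is not middle, since otherwise we could move $x$ to $0$ and remove it. If $x$ is middle and $x+x'<1$, then $x'$ is middle and (U2) holds. The other possibilities are the last two rows.
\[
\renewcommand{\arraystretch}{1.25}
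\begin{array}{l|l|c|c|c}
x,\ x'&\text{relation}&\gamma\ge&(y,x,x')&w\\\hline
\text{inner, middle }(y<\thf)&\text{clash}&\thf&(\hf+\delta,\ \hf,\ 1+\delta)&1+\delta\\
\text{inner, middle }(y>\thf)&\text{clash}&\tfrac52&(\thf+\delta,\ \delta,\ 1+\delta)&1+\delta\\
\text{middle, outer}&\text{clash}&2&(\delta,\ \thf+\delta,\ \thf+\delta)&\thf+\delta\\
\text{middle, middle}&x'>x+1&2&(1+\delta,\ \hf+\delta,\ \thf+\delta)&\thf+\delta\\
\text{middle, outer}&x'>x+1&\tfrac52&(\hf+\delta,\ 1+\delta,\ 2+\delta)&1+\delta
\end{array}
\]
In each row, the bound on $\gamma$ follows from $y+\hf<\gamma$ and $x'<\gamma$. So the blocks are free at the displayed point. That point also satisfies the weak forms of the inequalities defining the row, and hence lies in the closure of the chamber. Lemma \ref{collision}, with the displayed $w$, excludes it. This proves (U2).

\smallskip
\emph{Parity.} For (U1), it remains to show that a factor $u$ with $\beta(u)=0$ occurs an even number of times. If such a $u$ occurs, all centers on the line are less than $1$. Indeed, a block with center greater than $1$ is exceptional or free. If it is exceptional, all blocks on the line are twists of one representation, which has $\beta>0$. If it is free, then $\gamma>1$, and it is not a twist of $u$. But the top of $u$ is at least $\gamma$ by \eqref{nowall}, so $u$ has size $4$, which leaves no room for that block.

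If the pair of singles in (U2) is present, move it to its mean and remove it. This does not affect the parity. With no clash left, we can scale all centers on the line into $(0,\hf)$ without meeting a wall. Now fill the other lines and apply Theorem \ref{arthur}(2).
\end{proof}

\subsection{The remaining ribbons}

\begin{prop}\label{cut}
Suppose that the line contains a block $P$ which is not essentially Speh. Then $P$ is a subquotient of a product of two segments. After replacing $P$ by this product and dualizing to make the centers positive, the blocks on the line are a limit of generic ones that are free and do not clash.
\end{prop}

\begin{proof}
By Proposition \ref{bound}, $P$ is free. Let $y$ be its center. If $P$ is a hook, cut its top edge. If it is a zigzag, cut its middle edge. Otherwise cut it into a segment of size $3$ and a single. The centers of the two pieces have sum or difference $s$, where $s$ is the largest value for that pair in \eqref{walls}. Decreasing the sum, or increasing the difference, avoids a clash at $s$. A second value occurs only for the zigzag, where it is $1$. There the centers are $y+1$ and $|y-1|$, and they differ by more than $1$ because $y>\hf$.

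It remains to consider a hook accompanied by a single $x$. Then $\gamma\ge\thf$, and both blocks are free. By (P1) and (P3), the walls between them are $x=y$, $x=|y-2|$ and $x=y+2$. If $x<\min(y,|y-2|)$ or $x>y+2$, then $x$ clashes with neither piece, and we are done. We exclude the three other regions.
\begin{itemize}
\item If $y<x<2-y$, move to $(y,x)=(\delta,1+\delta)$. The hook supplies a first letter $\pm\delta$, which violates Proposition \ref{ineq}(2) with $(a,b)=(\delta,-\delta)$.
\item If $|y-2|<x<y$, then $\gamma>2$. Move to $(1+\delta,1+\delta)$ and apply Lemma \ref{collision} with $w=x$.
\item If $\max(y,2-y)<x<y+2$, then $\gamma>\thf$. Move to $(\hf+\delta,\thf+\delta)$ and apply Lemma \ref{collision} with $w=x$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}\label{sec:concl}

In this section, we show that (U1) and (U2) are sufficient and complete the proof. We return to the notation of the introduction.

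\begin{prop}\label{suff}
If $x\in\Omega$, then $\Pi_x\in\Abar$.
\end{prop}

\begin{proof}
We use induction on $r$. If $r=0$, then $\Pi_x=\pi_c$ is of Arthur type. Otherwise it suffices to find a point $y$ in the chamber of $x$ with $\Pi_y\cong\tau\rtimes\Pi'$, where $\tau$ is unitary and $\Pi'$ has fewer factors and satisfies (U1) and (U2).

Suppose that there is no clash and that all $\beta(u_i)$ are positive. Then the smallest $x_i$ can be decreased to $0$ without meeting a wall. Take $\tau=u_i$.

Otherwise, take the pair $i,j$ of (U2) if there is a clash, and two indices with $u_i=u_j$ and $\beta(u_i)=0$ if there is none. In both cases $x_i+x_j<1$. For each other index $l$ and each corresponding value $s$ in \eqref{walls}, both $x_i$ and $x_j$ are less than $s+x_l$. By (U2), they lie on the same side of $|s-x_l|$. So we can move both to their mean $t<\hf$ within the chamber. Take $\tau=u_i^t\times u_i^{-t}$.
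\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\rtimes\pi$ be unitary of corank at most $4$, with $\pi$ weakly real. By \S\ref{sec:red}, $\pi$ is a limit of unitary generic configurations. By Propositions \ref{speh} and \ref{cut}, each of these is a subquotient of some $\Pi_x$ with $x\in\overline\Omega$. The cut depends only on the edge types, and $x$ depends continuously on the centers. So the same holds for $\pi$.

Conversely, let $\pi$ be a subquotient of $\Pi_x$ with $x\in\overline\Omega$. The walls are locally finite, so $x$ lies in the closure of a chamber $C$ that meets $\Omega$. By Theorem \ref{irr}(1), $\theta\rtimes\Pi_y$ is irreducible and Hermitian for $y\in C$. For $y\in C\cap\Omega$ it lies in $\Abar$, by Proposition \ref{suff} and the definition of $\Abar$. Since $\theta$ is a product of essentially Speh representations, these representations belong to a family as in \S\ref{sec:candidate}. Hence $\theta\rtimes\pi\in\Alim$, and it is unitary.

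This proves (1) and (2). Part (3) follows because every irreducible representation of $G_4$ has corank at most $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isolated}]
If $\theta$ has positive rank, it can be twisted by unitary unramified characters. If $r>0$, then $\pi$ is a limit of representations $\Pi_y$ with $y\in\Omega$ and $y\ne x$. So an isolated representation equals $\pi_c$.
\end{proof}

The bounds in (U1) can be read off from the proof. Recall that $\gamma=\alpha$ if $\pi_c$ has no box on the line of $u$, and that otherwise $\gamma+1$ is its smallest box.

\begin{prop}\label{beta}
Let $u$ be one of the $u_i$, and let $d$ be its top.
\begin{enumerate}
\item If $d<\gamma$, then $\beta(u)=\gamma-d$.
\item If $d\ge\gamma$ and $d\notin L$, then $\beta(u)=\hf$, except that $\beta(u)=\thf$ in cases \textup{(X1)} and \textup{(X3)}.
\item If $d\ge\gamma$ and $d\in L$, then $\beta(u)=0$ when $u\rtimes\pi_c$ is reducible. Otherwise $\beta(u)=1$, except that $\beta(u)=2$ in case \textup{(X2)}.
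\end{enumerate}
\end{prop}

\begin{proof}
The lower bounds follow from \eqref{nowall} and Lemma \ref{exc}. The upper bounds follow from Proposition \ref{bound}, because $u^x\rtimes\pi_c$ is unitary for $0<x<\beta(u)$.
\end{proof}

In (3), the induction $u\rtimes\pi_c$ is reducible if $\pi_c$ has no box on the line, by Theorem \ref{irr}. In general it is decomposed explicitly in \cite[Theorem 4.4]{Ato22b}.

\begin{remark}\label{compare}
For four singles over $\sigma$ and large $\alpha$, conditions \textup{(U1)} and \textup{(U2)} give the seven open regions of \cite[\S8.2]{LLW26}. Elsewhere they differ from the list in \cite[Theorem 11.1]{LLW26}, in the version of March 2026. Here are two instances.
\begin{enumerate}
\item That list contains $\Delta_2^{x_1}\times\Delta_2^{x_2}\rtimes\sigma$ whenever $1<x_2-x_1<2$, $x_2<\alpha-\hf$ and $\alpha\ge\tfrac52$. Condition \textup{(U2)} requires in addition that $x_1+x_2\le2$.
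\item For $\alpha=0$, the region $0\le x_1\le\cdots\le x_4$, $x_3+x_4<1$ of four singles is unitary. It appears in \cite[\S8.2]{LLW26}, but not in the final list.
\end{enumerate}
\end{remark}

\end{document}
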